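\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\newcommand{\dis}{\displaystyle}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lel}{\preccurlyeq}

\begin{document}

\title[The agent-based burglary model]{Convergence of the agent-based burglary
model to a chemotaxis-type system, with nearly optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the lattice model of Short et al.\ for residential burglary, in which
burglars perform random walks biased by an attractiveness field that jumps at each
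burglary. Its continuum limit, a chemotaxis-type system with logarithmic
sensitivity, was obtained by a formal computation. We prove this limit, for the
original rules and for a variant leading to Pitcher's system, on every time interval
where the limiting solution is smooth. The interaction is not regularized, and
burglars may be far less numerous than houses: a number of burglars which is
polylogarithmic in the number of houses suffices. If $h$ is the mesh size and $K$
measures the number of burglars, the error is $h^2+K^{-1/2}$ up to logarithmic
factors. A corresponding estimate holds on all scales down to the mean distance
between burglars.

\section{Introduction}

\subsection{Model and main results}

The mathematical theory of burglary hotspots rests on two descriptions of the same
process, both due to Short et al.~\cite{S}. In the first, individual burglars walk at
random on a lattice of houses. They prefer attractive houses, and each burglary makes
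its target, and later the nearby houses, more attractive. The second is a parabolic
system for the attractiveness $A$ and the density $N$ of burglars. It is obtained from
the first by replacing random quantities with their means and expanding in the mesh
size.

The analytical literature deals mostly with the second description. Its results say
something about the agents only to the extent that this passage to the limit is valid.
As far as we know, the passage has not been proved. We prove it here.

On the torus $\T=(\mathbb R/\ell\mathbb Z)^2$, consider the system (in nondimensional
form)
\begin{equation}\label{PDE}
\left\{
\begin{array}{l}
\dis\frac{\partial A}{\partial t}=\eta\Delta A+NA\,\beta(A)+\tilde A-A,\\[3mm]
\dis\frac{\partial N}{\partial t}=\nabla\cdot\bigl[\nabla N-2N\nabla\log A\bigr]
-\kappa NA-\omega N+B.
\end{array}
\right.
\end{equation}
The system of \cite{S} corresponds to $\beta\equiv1$, $\kappa=1$, $\omega=0$. The
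system of Pitcher \cite{P}, studied by Man\'asevich, Phan and Souplet \cite{MPS},
corresponds to $\beta(A)=\psi(1-A)_+$, $\kappa=0$, $B=\omega$, with $\tilde A<1$ and
$A(\cdot,0)<1$; then $A<1$ by the maximum principle. Throughout the paper we assume
that
\begin{equation}\label{H1}
0<\eta\le1,\qquad \tilde A>0,\qquad B,\omega\ge0,\qquad\kappa\in\{0,1\},
\end{equation}
\begin{equation}\label{H2}
\hbox{$(A,N)$ is a smooth solution of \eqref{PDE} on $\T\times[0,T]$, with $A>0$,
$N\ge0$,}
\end{equation}
\begin{equation}\label{H3}
\hbox{$\beta\ge0$ is Lipschitz, constant near $+\infty$, and smooth near the range
of $A$.}
\end{equation}

We now describe the agent-based model. The houses form the lattice
$\Lambda=(h\mathbb Z/\ell\mathbb Z)^2$, where $\ell/h$ is an integer. The time step is
$\tau=h^2/4$, and $t_k=k\tau$. For functions on $\Lambda$, we denote by $Sf(x)$ the
average of $f$ over the four neighbors of $x$, and we set
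$$\la f,g\ra=h^2\sum_{x\in\Lambda}f(x)g(x),\qquad\|f\|_1=\la|f|,1\ra.$$
Let $K\ge1$. The state at time $t_k$ consists of the attractiveness $a_k(x)>0$ of each
house and of the density
$$n_k(x)=(Kh^2)^{-1}\times(\hbox{number of burglars at $x$}).$$
The following rules lead from $t_k$ to $t_{k+1}$. All random choices are independent.
\begin{itemize}
\item[(R1)] Each burglar at $x$ commits a burglary with probability
$1-e^{-\tau a_k(x)}$, and is then removed if $\kappa=1$. Each burglar is also removed
with probability $1-e^{-\omega\tau}$.
\item[(R2)] Each remaining burglar at $x$ moves to the neighbor $z$ with probability
$a_k(z)/(4Sa_k(x))$.
\item[(R3)] At each house there appears a Poisson number of new burglars, with mean
$Kh^2\tau B$.
\item[(R4)] If $Kh^2\mu_k(x)$ is the number of burglaries at $x$ during this step, then
$$a_{k+1}=\tau\tilde A+(1-\tau)\bigl[(1-\eta)a_k+\eta Sa_k\bigr]+\beta(a_k)\mu_k.$$
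\end{itemize}
For $\beta\equiv1$, $\kappa=1$, $\omega=0$, these are the rules of \cite{S}, with
Poisson arrivals. The other choice of parameters gives a natural lattice counterpart
of Pitcher's system. Initially $a_0=A(\cdot,0)$, and the numbers of burglars at the
houses are independent Poisson variables with means $Kh^2N(x,0)$.

We write $A_k,N_k$ for the restrictions of $A(\cdot,t_k),N(\cdot,t_k)$ to $\Lambda$,
and we put
$$L=\log(K/h).$$
Our main result is as follows.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3}. There exist an absolute constant $c_*>0$, and constants
$h_0,C>0$ independent of $h$ and $K$, with the following property. If $h\le h_0$ and
$K\ge L^{c_*}$, then with probability at least $1-e^{-L^2/2}$,
\begin{equation}\label{mainest}
\|a_k-A_k\|_1+\sup_{\|\varphi\|_{C^2(\T)}\le1}\bigl|\la n_k-N_k,\varphi\ra\bigr|
\le C\Bigl(h^2+\frac{L^{c_*}}{\sqrt K}\Bigr)
\quad\hbox{for all }t_k\le T.
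\end{equation}
\end{theorem}

The density of burglars is also described by \eqref{PDE} on small scales.

\begin{theorem}\label{local}
On the event of Theorem~\ref{main}, the following holds. Let
$\max(h,K^{-1/2})\le r\le\ell$, and let $\varphi\in C^2(\T)$ be supported in a ball of
radius $r$, with $|\varphi|+r^2|\nabla^2\varphi|\le r^{-2}$. Then
\begin{equation}\label{localest}
\bigl|\la n_k-N_k,\varphi\ra\bigr|
\le\frac Cr\Bigl(h^2+\frac{L^{c_*}}{\sqrt K}\Bigr)\quad\hbox{for all }t_k\le T.
\end{equation}
\end{theorem}

\subsection{The number of burglars and discussion}

In the notation of \cite{S}, with time step $\delta t$ and boost $\theta$ per
burglary, one has $K=1/(4\theta\,\delta t)$. The formal derivation does not see this
parameter, because $K$ cancels once means are taken. However, the total number of
burglars is of order $K$. If $K$ stays bounded as $h\to0$, then $n_k$ consists of a
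bounded number of atoms and cannot converge to a nonzero smooth density. Hence the
condition $K\to\infty$ is necessary. Theorem~\ref{main} shows that it is sufficient,
as soon as $K$ exceeds a fixed power of $|\log h|$.

The number of burglars \emph{per house} is of order $Kh^2$, and it plays no role in
the theorems. This matters for the application, since burglars are much rarer than
houses. For instance, the parameters discussed in \cite[Section 1.2]{MPS} give about
one active burglar for $3500$ houses.

The dilute regime $Kh^2\ll1$ is also the delicate one. A single burglary then raises
$a_k$ at one house by the large amount $\beta/(Kh^2)$. So $a_k$ does not converge
uniformly, and near a fresh burglary the transition probabilities in (R2) are far from
those predicted by \eqref{PDE}. Moreover, the field at a burglar's position is
correlated with that position, because burglars are drawn to the spikes and create new
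ones there.

The dependence on $K$ in \eqref{mainest} and \eqref{localest} is optimal up to the
power of $L$. Indeed, already at time $0$ the variance of $\la n_0-N_0,\varphi\ra$
equals $K^{-1}\la N_0,\varphi^2\ra$. For a bump function of width $r$ located where
$N_0>0$, this is of order $(Kr^2)^{-1}$. The term $h^2$ is the truncation error of the
lattice.

The results have some limitations. They hold as long as the solution of \eqref{PDE} is
smooth, and they give no new information on its life span. The constants are not
explicit. We do not identify the limit of the fluctuations. The case $\eta=0$, in which
the spikes do not spread, is not covered.

\subsection{Related results and comments}

Local well-posedness for the system of Short et al.\ is due to Rodr\'\i guez and
Bertozzi \cite{RB}. Global smooth solutions under size conditions were obtained in
\cite{MPS} for Pitcher's system and in \cite{TW} for that of Short et al. See \cite{W}
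for generalized solutions and the introduction of \cite{LX} for a recent account. On
the stochastic side, the closest work known to us is that of Wang, Zhang, Bertozzi and
Short \cite{WZBS}. They give a martingale formulation of a version of the model with
Poisson clocks and study its fluctuations, the continuum limit remaining formal.

Rigorous limits are known for other particle systems. For lattice reaction-diffusion
models with many particles per site, see Blount \cite{Bl}. Stevens \cite{St} derived
chemotaxis equations from moderately interacting particles in the sense of
Oelschl\"ager \cite{O}. There the interaction is mollified on a scale containing many
particles. Without mollification, Bresch, Jabin and Wang \cite{BJW} treated the
parabolic-elliptic Keller--Segel system. For the fully parabolic Keller--Segel system
in the plane, Fournier and Toma\v sevi\'c \cite{FT} proved convergence along
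subsequences for small sensitivity. In the present model the drift is a nonlinear
function of the whole past, the sources are point masses in space and time, and no
parameter is small.

Our proof applies the variation-of-constants formula to the smoothed empirical
density, as in \cite{FLO}. It propagates a density bound on a mesoscopic scale, an idea
used by Hauray and Jabin \cite{HJ}. Two further points are specific to the model.

The first concerns fresh burglaries. Because the sensitivity is logarithmic, a spike
appears in the denominator of the drift as well as in the numerator. As a result, one
burglary displaces a burglar by at most $K^{-1/2}L$, up to a constant, however high the
spike and whatever the path of the burglar (Lemma~\ref{fresh}). No information on the
microscopic correlations is then needed.

The second concerns older burglaries. Their noise multiplies the noise in the density.
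We estimate this product scale by scale. On small scales we use the fact that
burglaries are sparse in space-time (Lemma~\ref{noise}).

\begin{remark}
The theorems also hold in a square with reflecting walls, that is, with houses at the
centers of the cells and with a missing neighbor replaced by the house itself. The
limit then satisfies Neumann conditions, and we assume that its even extension is
smooth. Indeed, even reflection produces a periodic model in which the four images of
a burglar move symmetrically. The conditional means in Lemma~\ref{step} are unchanged.
In Lemma~\ref{conc} the four images are grouped into one variable, which only changes
constants. In particular, the convergence holds for every $T$ for the smooth global
solutions of Pitcher's system provided by \cite[Theorem 1.3]{MPS}, in the range
$\eta\le1$, $A<1$.
\end{remark}

The paper is organized as follows. Section~2 collects the one-step identities, the
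kernel estimates and a concentration inequality. In Section~3 we split the
attractiveness into three parts and prove the basic estimates. Theorems~\ref{main} and
\ref{local} are proved in Sections~4 and~5, and Section~6 contains our conclusions.

\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the parameters of
\eqref{PDE}, on $\ell$, $T$ and on the solution $(A,N)$. We always assume that $h$ is
small, so that $L$ is large. The distance on $\T$ is denoted by $|x-z|$, and we set
$$\eps=K^{-1/2},\qquad s_j=(j+1)\tau.$$

\subsection{One step of the dynamics}

For $e,e'\in\{(\pm h,0),(0,\pm h)\}$, let
$$\partial_{ee'}f(x)=h^{-1}\bigl(f(x+e)-f(x+e')\bigr).$$
The letter $D$ stands for any of these operators, and $|D^\alpha f|(x)$ for the maximum
over all products of $\alpha$ of them. They only compare sites of equal parity, so the
periodicity of the simple random walk will cause no difficulty. They obey the Leibniz
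rule up to shifts by one site, the adjoint of $\partial_{ee'}$ is
$\partial_{-e,-e'}$, and
\begin{equation}\label{S2}
I-S^2=\frac\tau8\sum_{e,e'}\partial_{ee'}\partial_{-e,-e'}.
\end{equation}
We define
$$[f,\varphi]=\frac18\sum_{e,e'}\partial_{ee'}f\,\partial_{ee'}\varphi
=\frac{S(f\varphi)-Sf\,S\varphi}\tau,\qquad
\G=(1-\tau)\bigl[(1-\eta)I+\eta S\bigr],$$
and, for a positive function $a$ on $\Lambda$,
$$g(a)=\beta(a)\frac{1-e^{-\tau a}}\tau,\qquad
d(a)=\frac{1-e^{-\tau(\omega+\kappa a)}}\tau,\qquad
w(a)=\frac{e^{-\tau(\omega+\kappa a)}}{Sa},$$
$$\LL_a\varphi=w(a)[a,\varphi]-d(a)S\varphi.$$
The functions $g$ and $d$ are Lipschitz, uniformly in $\tau$. Let $\E_k$ denote the
conditional expectation given the history up to time $t_k$.

\begin{lemma}[Means and consistency]\label{step}
For every function $\varphi$ on $\Lambda$, we have
\begin{align}
\E_k\bigl[\beta(a_k)\mu_k\bigr]&=\tau n_kg(a_k),\label{meanA}\\
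\E_k\la n_{k+1},\varphi\ra
&=\la n_k,S\varphi+\tau\LL_{a_k}\varphi\ra+\tau\la B,\varphi\ra.\label{meanN}
\end{align}
Moreover, there exist $R_k,R_k'$ with $|R_k|+|R'_k|\lesssim h^2$ such that
\begin{align}
A_{k+1}&=\G A_k+\tau\tilde A+\tau N_kg(A_k)+\tau R_k,\label{consA}\\
\la N_{k+1},\varphi\ra
&=\la N_k,S\varphi+\tau\LL_{A_k}\varphi\ra+\tau\la B+R_k',\varphi\ra.\label{consN}
\end{align}
\end{lemma}

\begin{proof}
Formulae \eqref{meanA} and \eqref{meanN} follow from (R1)--(R3), since
$$S\varphi+\tau\LL_a\varphi=e^{-\tau(\omega+\kappa a)}\,S(a\varphi)/Sa.$$
For smooth $f$ we have $Sf=f+\tau\Del f+O(\tau^2)$, where $\Del$ is the Laplacian, and
\eqref{consA} follows. The adjoint of the above operator, with $a=A$, maps $N$ to
$$A\,S\Bigl(\frac{e^{-\tau(\omega+\kappa A)}N}{SA}\Bigr)
=N+\tau\Bigl(A\Delta\frac NA-\frac NA\Delta A-(\omega+\kappa A)N\Bigr)+O(\tau^2).$$
Since $A\Delta(N/A)-(N/A)\Delta A=\nabla\cdot[\nabla N-2N\nabla\log A]$, we obtain
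\eqref{consN}.
\end{proof}

\subsection{Kernel estimates and a concentration inequality}

Let $\delta_x=h^{-2}\mathbf 1_{\{x\}}$, and set
$$p_j^x=S^j\delta_x,\qquad q_j^x=\G^j\delta_x,\qquad
\Gamma_s^x(z)=\frac1s\Bigl(1+\frac{|x-z|^2}s\Bigr)^{-2}.$$
For $\tau\le s\le s'\lesssim1$, we have the elementary bounds
\begin{equation}\label{conv}
\|\Gamma_s^x\|_1\lesssim1,\qquad
\la\Gamma_s^x,\Gamma_{s'}^z\ra\lesssim\Gamma_{s'}^x(z),\qquad
s\Gamma_s^x\le s'\Gamma_{s'}^x.
\end{equation}

\begin{lemma}[Kernel estimates]\label{kernel}
For $s_j\lesssim1$ and $0\le\alpha\le3$, we have
\begin{align}
|D^\alpha p_j^x|+|D^\alpha q_j^x|&\lesssim s_j^{-\alpha/2}\,\Gamma_{s_j}^x,\label{K1}\\
|Dq_j^x|&\lesssim\Gamma_{s_j}^x\,(Sq_j^x)^{1/2}.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
Let $P_i$ be the kernel of $S^i$ on $h\mathbb Z^2$. In the coordinates
$u_\pm=(z_1\pm z_2)/h$, the walk consists of two independent simple walks on
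$\mathbb Z$. Thus $P_i(z)=h^{-2}\pi_i(u_+)\pi_i(u_-)$, where $\pi_i$ is the symmetric
binomial law. It satisfies
$$\pi_i(u)\lesssim\frac{e^{-u^2/(4(i+1))}}{\sqrt{i+1}},\qquad
\pi_i(u+1)-\pi_i(u-1)=-\frac{2u}{i+1}\,\pi_{i+1}(u).$$
Each $hD$ is a sum of at most two such differences in $u_+$ or $u_-$. Iterating the
identity, we get, for some $c>0$,
$$|D^\alpha P_i|\lesssim s_i^{-1-\alpha/2}e^{-c|z|^2/s_i}.$$
Since $\pi_i(u\pm1)\le2\pi_{i+1}(u)$, the identity also gives
$|DP_i|\lesssim|z|s_i^{-1}SP_i$. Hence, where $SP_i\ne0$ and with a smaller $c$,
$$|DP_i|^2/SP_i\lesssim s_i^{-2}e^{-c|z|^2/s_i}.$$

Now $\G^j=(1-\tau)^j\,\E[S^{\mathbf i}]$, where $\mathbf i\le j$ is binomial with
parameters $j,\eta$. We have
$\E[s_{\mathbf i}^{-\gamma}]\lesssim s_j^{-\gamma}$ for $0\le\gamma\le3$, because
$\mathbf i<\eta j/2$ has exponentially small probability. Averaging over $\mathbf i$
and summing over periods yields \eqref{K1}. The same operations, together with the
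Cauchy--Schwarz inequality, yield \eqref{K2}.
\end{proof}

The next lemma is a standard form of Freedman's inequality \cite{F}.

\begin{lemma}[Concentration]\label{conc}
Let $X>0$ be a constant, and let $M$ be a finite sum of martingale increments. Assume
that, given the past, each increment is a sum of independent centered variables. Assume
that each of these is either bounded by $X$, or of the form $c(P-\E P)$ with $P$ a
Poisson variable and $|c|\le X$. Let $\V$ be the sum of the conditional variances.
Then, with probability at least $1-2e^{-L^2}$,
\begin{equation}\label{Freed}
|M|\le\V/X+L^2X.
\end{equation}
\end{lemma}

\begin{proof}
Since $e^u\le1+u+u^2$ for $|u|\le1$, the expectation of $\exp(\pm M/X-\V/X^2)$ is at
most $1$. The conclusion follows from Markov's inequality.
\end{proof}

\section{Splitting of the attractiveness and basic estimates}

\subsection{The splitting and the induction hypothesis}

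Let $\lambda$ be a number, to be fixed in Section~4, such that
\begin{equation}\label{lam}
\lambda\ge L,\qquad\lambda^4\eps\le1.
\end{equation}
We write $X\lel Y$ if $X\lesssim L^cY$ with an absolute constant $c$. \emph{None of the
implicit constants or exponents will depend on $\lambda$.} Set
$$j_0=\lfloor\lambda^2\eps^2/\tau\rfloor,\qquad j_l=2^l(j_0+1)-1,\qquad
\sigma_l=s_{j_l}=2^l\sigma_0,\qquad y(s)=s^{-1/2}+\lambda^2.$$
Then $\sigma_0>\lambda^2\eps^2\ge j_0\tau$, and $\sigma_0\le2\lambda^2\eps^2$ if
$j_0\ge1$. Thus $\sqrt{\sigma_0}$ is slightly larger than the mean distance between
burglars, unless that distance is below the mesh size.

Let $\nu_k=n_k-N_k$ and $\zeta_k=\beta(a_k)\mu_k-\tau n_kg(a_k)$. By (R4) and
\eqref{consA},
\begin{equation}\label{split}
a_k=A_k+f_k+\xi_k+b_k,
\end{equation}
where, with $0\le j<k$ and $i=k-1-j$ in all the sums,
\begin{align*}
f_k&=\sum_{j<j_0}\G^j\bigl(\beta(a_i)\mu_i\bigr),\qquad\qquad
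\xi_k=\sum_{l\ge0}\xi_k^l,\qquad\xi_k^l=\sum_{j_l\le j<j_{l+1}}\G^j\zeta_i,\\
b_k&=\tau\sum_{j\ge j_0}\G^j\bigl(n_ig(a_i)-N_ig(A_i)\bigr)
-\tau\sum_{j<j_0}\G^j\bigl(N_ig(A_i)\bigr)-\tau\sum_j\G^jR_i.
\end{align*}
Here $f_k\ge0$ is the contribution of the fresh burglaries, and it vanishes if $j_0=0$.
The term $\xi_k$ is the noise due to the older burglaries; only $O(L)$ of its blocks
$\xi_k^l$ are nonzero. The term $b_k$ is a regular remainder. Rule (R4) also gives
\begin{equation}\label{lower}
a_k\ge\underline a+f_k,\qquad\underline a=\min\{\tilde A,\min A_0\}>0.
\end{equation}

We measure the error by $W_k=U_k+V_k$, where
$$U_k=\max_{j\ge j_0,\ s_j\le1}\frac{\|S^j\nu_k\|_\infty}{y(s_j)},\qquad
V_k=\lambda^{-2}\bigl(\|b_k\|_\infty+\|Db_k\|_\infty\bigr).$$
A \emph{scale} is a number $s=s_j$ with $j\ge j_0$ and $s_j\le T+2$. For an interval $I$
of steps, let $|I|$ be $\tau$ times its cardinality, and let
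$$E(I,s,x)=\sum_{i\in I}\la\mu_i,\Gamma_s^x\ra.$$
This quantity counts the burglaries near $x$ during $I$, each with weight $\eps^2$.

We apply Lemma~\ref{conc} to the following martingales, for all $x\in\Lambda$ and all
steps up to time $T$:
\begin{itemize}
\item[(M1)] $\sum_{i\in I}\la\mu_i-\E_i\mu_i,\Gamma_s^x\ra$, for all intervals $I$ and
scales $s$, with $X=\eps^2/s$;
\item[(M2)] $D^\alpha\xi_k^l(x)$, for $\alpha\le3$ and $\sigma_l\ge\eps$, with
$X=C_0\eps\sigma_l^{-\alpha/2}$;
\item[(M3)] $\la\nu_0,p^x_{j+k}\ra+\sum_{i<k}\la n_{i+1}-\E_in_{i+1},p^x_{j+k-1-i}\ra$,
for $j\ge j_0$ and $s_j\le1$, with $X=C_0\eps s_j^{-1/2}$.
\end{itemize}
One burglar contributes at most $\eps^2/s$, $C\eps^2\sigma_l^{-1-\alpha/2}$ and
$C\eps^2/s_j$ respectively, by \eqref{K1}. So these values of $X$ are admissible for a
suitable $C_0\lesssim1$. There are $O(h^{-8})$ martingales in the list. Hence all of
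them satisfy \eqref{Freed} with probability at least $1-e^{-L^2/2}$. \emph{From now on
we work on this event, and the argument is deterministic.}

We shall prove by induction that, for all $t_k\le T$,
\begin{equation}\tag{$H_k$}
\begin{cases}
y(\sigma_0)W_k\le1,\qquad\|\xi_k\|_\infty\le1,\\
E(I,s,x)\le L^3\bigl(|I|+\eps^2/s\bigr)
\quad\hbox{for all $I\subset[0,k)$, all scales $s$ and all $x$.}
\end{cases}
\end{equation}
Until the end of Step~3 in Section~4, we fix $k\ge0$ and assume $(H_i)$ for all $i<k$.
In particular $\|b_i\|_\infty\le1$, so that
\begin{equation}\label{upper}
a_i\lesssim1+f_i,\qquad i<k.
\end{equation}

\subsection{Basic estimates}

We call a function $H\ge0$ \emph{flat} if $H(x)\lesssim H(z)$ whenever
$|x-z|\le2\sqrt{\sigma_0}$. This includes neighboring sites. Examples are $\Gamma^x_s$
for $s\ge\sigma_0$, positive combinations of such functions, and products of a bounded
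number of these.

\begin{lemma}[Testing the density]\label{pair}
Assume $y(\sigma_0)U_i\le1$, and let $H$ be flat. Then
\begin{equation}\label{dens}
\la S^jn_i,H\ra\lesssim\|H\|_1,\qquad j\ge0.
\end{equation}
If moreover $\sigma_0\le s\lesssim1$ and $|F|+s|D^2F|\le H$, then
\begin{equation}\label{pairing}
|\la\nu_i,F\ra|\lesssim\bigl(y(s)U_i+\lambda\eps s^{-1/2}\bigr)\|H\|_1.
\end{equation}
\end{lemma}

\begin{proof}
The assumption gives $S^{j_0}n_i\lesssim1$. By Chebyshev's inequality, half of the mass
of $p_{j_0}^z$ lies within distance $3\sqrt{\sigma_0}$ of $z$. Hence the mass of $n_i$
in any ball of radius $\sqrt{\sigma_0}$ is $O(\sigma_0)$. The same holds for $S^jn_i$,
which is an average of translates of $n_i$. This proves \eqref{dens}.

Let $m$ be the largest integer with $\sigma_m\le\min(s,1)$. Write
$$F=(I-S^{2j_0})F+\sum_{l<m}S^{2j_l}\bigl(I-S^{2(j_{l+1}-j_l)}\bigr)F+S^{2j_m}F.$$
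By \eqref{S2},
$$|(I-S^{2j})F|\lesssim\frac\tau s\sum_{j'<j}S^{2j'}H.$$
In view of \eqref{dens}, the first term contributes
$O(j_0\tau s^{-1}\|H\|_1)$, and $j_0\tau/s\le\lambda\eps s^{-1/2}$. Since
$\|S^{2j_l}\nu_i\|_\infty\le y(\sigma_l)U_i$, the other terms contribute at most a
constant times
$$\Bigl(\sum_{l<m}y(\sigma_l)\frac{\sigma_l}s+y(\sigma_m)\Bigr)U_i\|H\|_1
\lesssim y(s)U_i\|H\|_1.\qedhere$$
\end{proof}

The following lemma is the key to the dilute regime. Define the flat function
$$\Phi_i(x)=\frac{\sigma_0}\eps\sum_{0\le j<\min(j_0,i)}
\frac1{s_j}\,\la\mu_{i-1-j},\Gamma_{\sigma_0}^x\ra.$$
For an interval $I$, let $I^-$ be the set of steps $i-1-j\ge0$ with $i\in I$ and
$0\le j<j_0$. It is an interval, possibly empty, and $|I^-|\le|I|+\lambda^2\eps^2$.

\begin{lemma}[Fresh burglaries]\label{fresh}
(i) For all $i$, we have
\begin{equation}\label{freshpt}
f_i\lesssim\eps\Phi_i,\qquad|Df_i|/Sa_i\lesssim\Phi_i.
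\end{equation}
(ii) For $I\subset[0,k)$, all scales $s$ and all $x$, we have
\begin{align}
\tau\sum_{i\in I}\la n_i,\Phi_i\Gamma_s^x\ra
&\lesssim\lambda^2\eps L\,E(I^-,s,x),\label{freshsum}\\
\tau\sum_{i\in I}\la n_i,(1+a_i)\Gamma_s^x\ra
&\lesssim|I|+\lambda^2\eps^2L\,E(I^-,s,x)\lesssim|I|+\eps^2/s.\label{comp}
\end{align}
(iii) The bound on $E(I,s,x)$ in $(H_k)$ holds.
\end{lemma}

\begin{proof}
(i) A burglary at the house $z$ during step $i-1-j$, with $j<j_0$, contributes
$\beta'\eps^2q_j^z$ to $f_i$, where $0\le\beta'\lesssim1$. By \eqref{lower},
$$Sa_i\ge\underline a+\beta'\eps^2Sq_j^z
\ge2\eps\bigl(\underline a\,\beta'Sq_j^z\bigr)^{1/2}.$$
Therefore \eqref{K1}, \eqref{K2} and \eqref{conv} give
$$\beta'\eps^2q_j^z\lesssim\eps^2\frac{\sigma_0}{s_j}\Gamma_{\sigma_0}^z,\qquad
\frac{\beta'\eps^2|Dq_j^z|}{Sa_i}\lesssim\eps\,\Gamma_{s_j}^z
\le\eps\frac{\sigma_0}{s_j}\Gamma_{\sigma_0}^z.$$
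The sum of a function $F$ over the burglaries of one step equals
$\eps^{-2}\la\mu,F\ra$. Summing over the burglaries, we obtain \eqref{freshpt}.

(ii) For \eqref{freshsum} we may assume $j_0\ge1$, so that
$\sigma_0/\eps\le2\lambda^2\eps$. By \eqref{dens} and \eqref{conv},
$$\la n_i,\Phi_i\Gamma_s^x\ra\lesssim\lambda^2\eps
\sum_{j<\min(j_0,i)}s_j^{-1}\la\mu_{i-1-j},\Gamma_s^x\ra.$$
Since $\tau\sum_{j<j_0}s_j^{-1}\lesssim L$, we obtain \eqref{freshsum}. The first
inequality in \eqref{comp} follows from \eqref{upper}, \eqref{dens}, \eqref{freshpt}
and \eqref{freshsum}. Next, $I^-\subset[0,k-1)$, so $(H_{k-1})$ gives
$$\lambda^2\eps^2L\,E(I^-,s,x)
\le\lambda^2\eps^2L^4\bigl(|I|+\lambda^2\eps^2+\eps^2/s\bigr).$$
This is $O(|I|+\eps^2/s)$, because $\lambda^4L^4\eps^2\le1$ by \eqref{lam}.

(iii) Let $Q=\sum_{i\in I}\la\E_i\mu_i,\Gamma_s^x\ra$. Since
$\E_i\mu_i\le\tau n_ia_i$, \eqref{comp} gives $Q\lesssim|I|+\eps^2/s$. The martingale
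(M1) has $\V\le XQ$. Hence
$$E(I,s,x)\le2Q+L^2\eps^2/s\le L^3\bigl(|I|+\eps^2/s\bigr).\qedhere$$
\end{proof}

We turn to the noise. For $i\le k$, define the flat functions
$$\Xi_i^l(x)=\begin{cases}
\eps&\hbox{if }\sigma_l\ge\eps,\\
\sigma_l+E(I_i^l,\sigma_l,x)&\hbox{if }\sigma_l<\eps,
\end{cases}
\qquad I_i^l=\{i'\ge0:\ 0<t_i-t_{i'}\le3\sigma_l\},$$
and, summing over the $O(L)$ indices $l$ with $\sigma_l\le T$,
$$Z_i=\sum_l\Xi_i^l,\qquad Z_i'=\sum_l\sigma_l^{-1/2}\,\Xi_i^l.$$

\begin{lemma}[Noise of the older burglaries]\label{noise}
Let $i\le k$, $\alpha\le3$, and let $s$ be a scale. Then
\begin{equation}\label{xi}
|D^\alpha\xi_i^l|\lel\sigma_l^{-\alpha/2}\,\Xi_i^l,\qquad\hbox{hence}\qquad
|\xi_i|\lel Z_i,\quad|D\xi_i|\lel Z_i'.
\end{equation}
Moreover,
\begin{equation}\label{Xi}
\Xi_i^l\lel\min(\sigma_l,\eps)+\frac{\eps^2}{\sigma_l},\qquad
\la\Gamma_s^x,\Xi_i^l\ra\lel\min(\sigma_l,\eps)+\frac{\eps^2}{\max(s,\sigma_l)},
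\end{equation}
\begin{equation}\label{Zsup}
Z_i\lel\lambda^{-2},\qquad Z_i'\lel\eps^{-1},
\end{equation}
\begin{equation}\label{Zint}
\la\Gamma_s^x,Z_i\ra\lel\eps+\frac{\eps^2}s,\qquad
\la\Gamma_s^x,Z_i'\ra\lel\eps^{1/2}+\frac\eps{\lambda s},\qquad
\la\Gamma_s^x,Z_iZ_i'\ra\lel\frac\eps s.
\end{equation}
\end{lemma}

\begin{proof}
The block $\xi_i^l$ involves an interval $I$ of steps with $|I|\le\sigma_l$ and
$I\cup I^-\subset I_i^l$. By \eqref{K1}, the kernels that occur in
$D^\alpha\xi^l_i(x)$ are $O(\sigma_l^{-\alpha/2}\Gamma_{\sigma_l}^x)$.

If $\sigma_l\ge\eps$, then by \eqref{comp} the martingale (M2) has
$$\V\lesssim\eps^2\sigma_l^{-\alpha-1}\,\tau\sum_{i'\in I}
\la n_{i'},a_{i'}\Gamma_{\sigma_l}^x\ra\lesssim\eps^2\sigma_l^{-\alpha}.$$
So \eqref{xi} follows from \eqref{Freed}. If $\sigma_l<\eps$, we use no cancellation.
We have $|\zeta_{i'}|\lesssim\mu_{i'}+\tau n_{i'}a_{i'}$, and \eqref{xi} follows from
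the first inequality in \eqref{comp}.

The bounds \eqref{Xi} follow from Lemma~\ref{fresh}(iii) and \eqref{conv}. Since
$\sigma_l\ge\lambda^2\eps^2$ and
$\sigma_l^{-1/2}\min(\sigma_l,\eps)\le\eps^{1/2}$, they imply \eqref{Zsup} and the
first two bounds in \eqref{Zint}. For the last one, let $l\le l'$. We use the pointwise
bound for $\Xi_i^{l'}$ and the integral bound for $\Xi_i^l$:
$$\sigma_l^{-1/2}\la\Gamma_s^x,\Xi_i^l\,\Xi_i^{l'}\ra
\lel\sigma_l^{-1/2}\Bigl(\eps+\frac{\eps^2}{\sigma_l}\Bigr)
\Bigl(\min(\sigma_l,\eps)+\frac{\eps^2}s\Bigr)
\lesssim\eps^{3/2}+\frac\eps\lambda+\frac\eps s.$$
Each of the $O(L^2)$ terms of $Z_iZ_i'$ is dominated by a product of this form.
\end{proof}

\section{Convergence: Proof of Theorem~\ref{main}}

We keep the assumptions of Section~3 and set
$$\Sigma_k=\tau\sum_{i<k}(t_k-t_i)^{-1/2}W_i,\qquad W^*_k=\max_{i<k}W_i
\quad(W_0^*=0).$$
We shall estimate sums over consecutive steps $i<k$, in which $s=s(i)$ runs over
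consecutive scales, all at least equal to a given scale $\sigma$. For such sums,
\begin{equation}\label{sums}
\tau\sum s^{-1/2}\lesssim1,\quad\tau\sum s^{-1}\lesssim L,\quad
\tau\sum s^{-3/2}\lesssim\sigma^{-1/2},\quad\tau\sum s^{-2}\lesssim\sigma^{-1}.
\end{equation}
Group the steps according to the dyadic size $s'=2^m\sigma$ of $s$. Each group is an
interval $I$ with $|I|\le s'$. By \eqref{freshsum}, Lemma~\ref{fresh}(iii) and
$\lambda^2\eps^2\le\sigma$, we get
\begin{equation}\label{Phisum}
\tau\sum s^{-1/2}\la n_i,\Phi_i\Gamma_s^x\ra
\lel\lambda^2\eps\sum_{s'}s'^{-1/2}\Bigl(s'+\frac{\eps^2}{s'}\Bigr)
\lesssim\eps\,y(\sigma).
\end{equation}

\medskip
{\bf Step 1.} {\it The regular part of the attractiveness.}
Let $\alpha\in\{0,1\}$. By \eqref{K1}, the last two sums in the definition of $b_k$
contribute $O(\lambda\eps+h^2)$ to $D^\alpha b_k$. In the first sum we write
$$n_ig(a_i)-N_ig(A_i)=\nu_ig(A_i)+n_i\bigl(g(a_i)-g(A_i)\bigr).$$
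This is tested against a function $D^\alpha q_j^x$, with $s=s_j=t_k-t_i\ge\sigma_0$.
For the first term we apply \eqref{pairing} with $F=g(A_i)D^\alpha q_j^x$ and
$H=Cs^{-1/2}\Gamma_s^x$. For the second we use
\begin{equation}\label{aA}
|a_i-A_i|\lesssim\lambda^2V_i+L^cZ_i+\eps\Phi_i,
\end{equation}
together with \eqref{dens} and \eqref{Zint}. We obtain
\begin{align*}
|D^\alpha b_k(x)|\lesssim\lambda\eps+h^2+\tau\sum s^{-1/2}\Bigl\{
&y(s)U_i+\lambda\eps s^{-1/2}+\lambda^2V_i\\
&+L^c\Bigl(\eps+\frac{\eps^2}s\Bigr)+\eps\la n_i,\Phi_i\Gamma_s^x\ra\Bigr\}.
\end{align*}
We now use \eqref{sums} and \eqref{Phisum} with $\sigma=\sigma_0$, noting that
$\eps y(\sigma_0)\lesssim1$. After division by $\lambda^2$, this gives
\begin{equation}\label{Vest}
V_k\lesssim\Sigma_k+L^c\bigl(\lambda^{-2}W_k^*+\eps\bigr)+\lambda^{-2}h^2.
\end{equation}

\medskip
{\bf Step 2.} {\it The density of burglars.}
Fix $x\in\Lambda$ and $j\ge j_0$ with $\sigma:=s_j\le1$. For $i<k$, let
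$$\varphi_i=p^x_{j+k-1-i},\qquad s=s(i)=s_{j+k-1-i}\ge\max(\sigma,t_k-t_i).$$
Since $S\varphi_i=\varphi_{i-1}$, \eqref{meanN} and \eqref{consN} give
\begin{equation}\label{Duh}
S^j\nu_k(x)=M+\tau\sum_{i<k}\Bigl\{\la\nu_i,\LL_{A_i}\varphi_i\ra
+\la n_i,(\LL_{a_i}-\LL_{A_i})\varphi_i\ra-\la R_i',\varphi_i\ra\Bigr\},
\end{equation}
where $M$ is the martingale (M3). The terms with $R'_i$ contribute
$O(h^2)=O(\lambda^{-2}h^2y(\sigma))$. By \eqref{split},
$$(\LL_{a_i}-\LL_{A_i})\varphi_i=w(A_i)[\xi_i,\varphi_i]+\rho_i,$$
where
\begin{align*}
\rho_i={}&w(a_i)[f_i+b_i,\varphi_i]
+\bigl(w(a_i)-w(A_i)\bigr)[A_i+\xi_i,\varphi_i]\\
&-\bigl(d(a_i)-d(A_i)\bigr)S\varphi_i.
\end{align*}
We estimate the resulting terms in turn.

\smallskip
{\it (a) The martingale.} Whatever the transition probabilities, the values of
$\varphi_i$ at the neighbors of a site differ by at most $h|D\varphi_i|$. A burglar is
removed with probability at most $\tau(\omega+a_i)$. Including the initial and the new
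burglars, we find
$$\V\lesssim\frac{\eps^2}\sigma+\eps^2\tau\sum_{i<k}\frac1s
\Bigl(1+\bigl\la n_i,(s^{-1}+1+a_i)\Gamma_s^x\bigr\ra\Bigr)\lel\frac{\eps^2}\sigma.$$
Here we used \eqref{dens}, \eqref{sums}, and \eqref{comp} on each dyadic group. By
\eqref{Freed}, $|M|\lel\eps\sigma^{-1/2}\le\eps y(\sigma)$.

\smallskip
{\it (b) The linear term.} By \eqref{K1} and the smoothness of $A$, \eqref{pairing}
applies to $F=\LL_{A_i}\varphi_i$ with $H=Cs^{-1/2}\Gamma_s^x$. Since
$y(s)\le y(\sigma)$, we get
$$\tau\sum|\la\nu_i,\LL_{A_i}\varphi_i\ra|
\lesssim y(\sigma)\Sigma_k+\lambda\eps L\lesssim y(\sigma)(\Sigma_k+\eps).$$

\smallskip
{\it (c) The remainder $\rho_i$.} By \eqref{lower},
$$|w(a_i)-w(A_i)|\lesssim|a_i-A_i|+S|a_i-A_i|.$$
This is bounded by the right-hand side of \eqref{aA}, which is flat. Also
$w(a_i)\le1/Sa_i$, so \eqref{freshpt} controls the term containing $f_i$. Using
\eqref{xi} and $\eps Z_i'\lel1$, we obtain
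$$|\rho_i|\lesssim s^{-1/2}\Gamma_s^x
\Bigl\{\lambda^2V_i+L^c\bigl(\Phi_i+Z_i+Z_iZ_i'+\lambda^2V_iZ_i'\bigr)\Bigr\}.$$
All the functions on the right are flat. Hence \eqref{dens}, \eqref{Zint},
\eqref{sums} and \eqref{Phisum} yield
\begin{align*}
\tau\sum\la n_i,|\rho_i|\ra
&\lesssim\lambda^2\Sigma_k+L^c\Bigl(\eps y(\sigma)
+\bigl(\lambda^2\eps^{1/2}+\lambda\eps\sigma^{-1/2}\bigr)W_k^*\Bigr)\\
&\lesssim y(\sigma)\Bigl(\Sigma_k+L^c\bigl(\eps+\lambda^{-2}W_k^*\bigr)\Bigr),
\end{align*}
where the last inequality uses \eqref{lam}.

\smallskip
{\it (d) The noise against the smooth density.} We write $n_i=N_i+\nu_i$ in
$\la n_i,w(A_i)[\xi_i,\varphi_i]\ra$. In the part containing $N_i$, we sum by parts and
move the difference from $\xi_i$ onto $N_iw(A_i)D\varphi_i$. This gives
$$|\la N_i,w(A_i)[\xi_i,\varphi_i]\ra|\lel s^{-1}\la\Gamma_s^x,Z_i\ra
\lel\frac\eps s+\frac{\eps^2}{s^2}.$$
The total contribution is therefore $\lel\eps+\eps^2/\sigma\lesssim\eps y(\sigma)$.

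\smallskip
{\it (e) The product of the two noises.} Fix $l$, and let $s_*=\min(s,\sigma_l)$. By
\eqref{K1} and \eqref{xi}, the function $F=w(A_i)[\xi_i^l,\varphi_i]$ satisfies
$$|F|+s_*|D^2F|\lel s^{-1/2}\sigma_l^{-1/2}\,\Gamma_s^x\,\Xi_i^l.$$
By \eqref{pairing} and \eqref{Xi},
$$|\la\nu_i,F\ra|\lel(U_i+\lambda\eps)\,s^{-1/2}\,y(s_*)\theta_l,\qquad
\theta_l=\sigma_l^{-1/2}\Bigl(\min(\sigma_l,\eps)
+\frac{\eps^2}{\max(s,\sigma_l)}\Bigr).$$
We claim that
\begin{equation}\label{theta}
y(s_*)\theta_l\lesssim s^{-1/2}+\lambda^{-2}s^{-1}.
\end{equation}
Recall that $\eps^2/\sigma_l\le\lambda^{-2}$. If $\sigma_l\le s$, then
$s_*^{-1/2}\theta_l\le1+\lambda^{-2}s^{-1}$. If $\sigma_l>s$, then
$s_*^{-1/2}\theta_l\le s^{-1/2}(1+\lambda^{-2}s^{-1/2})$. In both cases,
$$\lambda^2\theta_l\le\lambda^2\eps^{1/2}+\lambda\eps/s\le1+\lambda^{-3}s^{-1}.$$
This proves \eqref{theta}. Summing over $l$ and $i$ with \eqref{sums}, we obtain
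\begin{align*}
\tau\sum|\la\nu_i,w(A_i)[\xi_i,\varphi_i]\ra|
&\lel(W_k^*+\lambda\eps)\bigl(1+\lambda^{-2}\sigma^{-1/2}\bigr)\\
&\le y(\sigma)\bigl(\lambda^{-2}W_k^*+\eps\bigr).
\end{align*}

Inserting (a)--(e) into \eqref{Duh}, we see that $U_k$ also satisfies the bound
\eqref{Vest}.

\medskip
{\bf Step 3.} {\it End of the induction.}
By Steps 1 and 2, \eqref{xi} and \eqref{Zsup}, there exist an absolute constant
$c_0\ge1$ and a constant $C_1$, both independent of $\lambda$, such that
\begin{equation}\label{final}
W_k\le C_1\Bigl(\Sigma_k+L^{c_0}\lambda^{-2}W_k^*+L^{c_0}\eps+\lambda^{-2}h^2\Bigr),
\qquad\|\xi_k\|_\infty\le C_1L^{c_0}\lambda^{-2}.
\end{equation}
The same inequalities hold at all earlier steps. We now choose
$$\lambda=L^{c_0+1}.$$
Then \eqref{lam} holds if $K\ge L^{c_*}$ with $c_*\ge8(c_0+1)$. For small $h$ we have
$C_1L^{c_0}\lambda^{-2}\le1/4$, and in particular $\|\xi_k\|_\infty\le1$.

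Choose $\gamma>0$, independent of $h$ and $K$, such that
$$C_1\tau\sum_{j\ge1}t_j^{-1/2}e^{-\gamma t_j}
\le C_1\int_0^\infty t^{-1/2}e^{-\gamma t}\,dt\le\frac14.$$
Then \eqref{final} implies
$\max_{i\le k}e^{-\gamma t_i}W_i\le2C_1(L^{c_0}\eps+\lambda^{-2}h^2)$, so that
\begin{equation}\label{West}
W_k\lesssim L^{c_0}\eps+\lambda^{-2}h^2.
\end{equation}
Since $\sigma_0^{-1/2}\le\min\{(\lambda\eps)^{-1},2/h\}$, it follows that
$$y(\sigma_0)W_k\lesssim L^{c_0}\bigl(\lambda^{-1}+\lambda^2\eps\bigr)+h
\lesssim L^{-1}+h.$$
Hence $y(\sigma_0)W_k\le1$ if $h\le h_0$, with $h_0$ independent of $k$ and $K$.
Together with Lemma~\ref{fresh}(iii), this proves $(H_k)$. Thus $(H_k)$ and
\eqref{West} hold for all $t_k\le T$.

\medskip
{\bf Step 4.} {\it Proof of \eqref{mainest}.}
Take a scale $s\in[1/2,1]$, so that $\Gamma_s^x\gtrsim1$ on $\Lambda$. By \eqref{xi}
and \eqref{Zint}, $\|\xi_k\|_1\lel\eps$. By $(H_k)$, applied to the last $j_0$ steps,
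$\|f_k\|_1\lesssim L^3\lambda^2\eps^2\lel\eps$. By \eqref{West},
$\|b_k\|_\infty\le\lambda^2W_k\lesssim\lambda^3\eps+h^2$. In view of \eqref{split},
this bounds $\|a_k-A_k\|_1$ as required, for a suitable absolute constant $c_*$.

Finally, let $\|\varphi\|_{C^2(\T)}\le1$. Then \eqref{pairing}, with $s=1$ and $H$
constant, gives
$$|\la\nu_k,\varphi\ra|\lesssim\lambda^2W_k+\lambda\eps\lesssim\lambda^3\eps+h^2.$$
The theorem is proved.\hfill$\Box$

\section{Small scales: Proof of Theorem~\ref{local}}

Let $\varphi$ be as in the statement, and let $x\in\Lambda$ be a site closest to the
center of the ball. Since $r\ge h$, we have
$|\varphi|+r^2|D^2\varphi|\lesssim\Gamma_{r^2}^x$.

If $r^2\ge\sigma_0$, we apply \eqref{pairing} with $s=r^2$. By \eqref{West},
$$|\la\nu_k,\varphi\ra|\lesssim(r^{-1}+\lambda^2)W_k+\lambda\eps r^{-1}
\lesssim r^{-1}(\lambda^3\eps+h^2).$$

If $r^2<\sigma_0$, then $\sigma_0>h^2>\tau$, so $j_0\ge1$ and
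$\sigma_0\le2\lambda^2\eps^2$. We have
$|\varphi|\lesssim\sigma_0r^{-2}\Gamma_{\sigma_0}^x$. Hence \eqref{dens} and
$r\ge\eps$ give
$$|\la\nu_k,\varphi\ra|\lesssim\sigma_0r^{-2}\lesssim\lambda^2\eps\,r^{-1}.$$
In both cases \eqref{localest} follows.\hfill$\Box$

\section{Conclusion}

We have proved that the agent-based burglary model of Short et al.\ converges to the
chemotaxis-type system that was derived from it formally. The same holds for a lattice
counterpart of Pitcher's system. The convergence is valid with overwhelming probability
on any time interval where the limit is smooth, with no size condition on the data and
no regularization of the interaction.

The accuracy of the continuum description is governed by the mesh size and by the total
number of burglars. The number of burglars per house is irrelevant. In particular, the
description remains valid when burglars are rare and each burglary creates a very high
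spike of attractiveness. The dependence of the error on the number of burglars is
optimal up to logarithms, on all scales down to their mean distance.

Several questions are left open: a central limit theorem for the fluctuations, the
behavior of the agents near a stable hotspot over very long times, and the limit of the
model when the attractiveness does not diffuse.

\begin{thebibliography}{99}

\bibitem{Bl} D. Blount, \emph{Law of large numbers in the supremum norm for a chemical
reaction with diffusion}, Ann. Appl. Probab. 2 (1992), 131--141.

\bibitem{BJW} D. Bresch, P.-E. Jabin, Z. Wang, \emph{Mean field limit and quantitative
estimates with singular attractive kernels}, Duke Math. J. 172 (2023), 2591--2641.

\bibitem{FLO} F. Flandoli, M. Leimbach, C. Olivera, \emph{Uniform convergence of
proliferating particles to the FKPP equation}, J. Math. Anal. Appl. 473 (2019), 27--52.

\bibitem{FT} N. Fournier, M. Toma\v sevi\'c, \emph{Particle approximation of the doubly
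parabolic Keller--Segel equation in the plane}, J. Funct. Anal. 285 (2023), 110064.

\bibitem{F} D. A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab.
3 (1975), 100--118.

\bibitem{HJ} M. Hauray, P.-E. Jabin, \emph{Particle approximation of Vlasov equations
with singular forces: propagation of chaos}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015),
891--940.

\bibitem{LX} B. Li, T. Xiang, \emph{Roles of logistic source in a singular chemotaxis
urban crime model}, arXiv:2609.25896.

\bibitem{MPS} R. Man\'asevich, Q. H. Phan, Ph. Souplet, \emph{Global existence of
solutions for a chemotaxis-type system arising in crime modeling}, European J. Appl.
Math. 24 (2013), 273--296; arXiv:1206.3724.

\bibitem{O} K. Oelschl\"ager, \emph{On the derivation of reaction-diffusion equations
as limit dynamics of systems of moderately interacting stochastic processes}, Probab.
Theory Related Fields 82 (1989), 565--586.

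\bibitem{P} A. B. Pitcher, \emph{Adding police to a mathematical model of burglary},
European J. Appl. Math. 21 (2010), 401--419.

\bibitem{RB} N. Rodr\'\i guez, A. Bertozzi, \emph{Local existence and uniqueness of
solutions to a PDE model for criminal behavior}, Math. Models Methods Appl. Sci. 20
(2010), 1425--1457.

\bibitem{S} M. B. Short, M. R. D'Orsogna, V. B. Pasour, G. E. Tita, P. J. Brantingham,
A. L. Bertozzi, L. B. Chayes, \emph{A statistical model of criminal behavior}, Math.
Models Methods Appl. Sci. 18 (2008), 1249--1267.

\bibitem{St} A. Stevens, \emph{The derivation of chemotaxis equations as limit dynamics
of moderately interacting stochastic many-particle systems}, SIAM J. Appl. Math. 61
(2000), 183--212.

\bibitem{TW} Y. Tao, M. Winkler, \emph{Global smooth solutions in a two-dimensional
cross-diffusion system modeling propagation of urban crime}, Commun. Math. Sci. 19
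(2021), 829--849.

\bibitem{WZBS} C. Wang, Y. Zhang, A. L. Bertozzi, M. B. Short, \emph{A
stochastic-statistical residential burglary model with independent Poisson clocks},
European J. Appl. Math. 32 (2021), 32--58.

\bibitem{W} M. Winkler, \emph{Global solvability and stabilization in a two-dimensional
cross-diffusion system modeling urban crime propagation}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 36 (2019), 1747--1790.

\end{thebibliography}

\end{document}
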